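\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{cite}

\title{Sunny nonexpansive retractions and Halpern iterations\\ in smooth reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nonexpansive retract of a closed convex subset of a smooth reflexive Banach space is a sunny nonexpansive retract. By work of Bruck and Reich, this was known for uniformly G\^ateaux differentiable norms, where the retraction is obtained as a limit of resolvents. We also show that this classical construction fails in general. There is a uniformly convex renorming of Hilbert space, with Fr\'echet differentiable norm and Opial's property, in which neither the resolvent nor Halpern's iteration need converge even weakly, whatever parameters with $\alpha_n\to0$ and $\sum\alpha_n=\infty$ are used. Strong convergence already fails for the sum of two Hilbert norms. Thus the existence part of Reich's theorem needs no uniformity in the differentiability of the norm, while its convergence part is false without it.
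\end{abstract}

\section{Introduction}
Let $C$ be a nonempty closed convex subset of a real Banach space $X$, let $S:C\to C$ be a nonexpansive mapping with $\Fix(S)\ne\emptyset$, and fix an anchor $u\in C$. Two standard ways of approximating a fixed point in norm are the Halpern iteration and the resolvent,
\begin{equation}\label{schemes}
 x_{n+1}=\alpha_nu+(1-\alpha_n)Sx_n,\qquad z_\lambda=\lambda u+(1-\lambda)Sz_\lambda\quad(0<\lambda<1).
\end{equation}
In Hilbert space, Browder \cite{Browder} and Halpern \cite{Halpern} proved that, as $\lambda\to0$, $z_\lambda$ tends to the fixed point nearest to $u$. Halpern also observed that the parameters $(\alpha_n)\subset[0,1]$ have to satisfy
\begin{equation}\label{control}
 \lim_{n\to\infty}\alpha_n=0,\qquad\sum_{n=0}^\infty\alpha_n=\infty
\end{equation}
if $(x_n)$ is to converge to a fixed point for all $S$. Wittmann \cite{Wittmann} proved convergence under \eqref{control} and $\sum|\alpha_{n+1}-\alpha_n|<\infty$.

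Outside Hilbert space, nearest point projections are usually not nonexpansive, and their role is taken over by the following notion.
\begin{definition}
A nonempty set $F\subseteq C$ is a \emph{nonexpansive retract} of $C$ if there is a nonexpansive map $Q:C\to F$ that fixes every point of $F$. Such a retraction is \emph{sunny} if $Q(Qx+t(x-Qx))=Qx$ whenever $x\in C$, $t\ge0$ and $Qx+t(x-Qx)\in C$. If a sunny one exists, $F$ is a \emph{sunny nonexpansive retract} of $C$.
\end{definition}
The space $X$ is \emph{smooth} if its norm is G\^ateaux differentiable away from $0$. The norm is \emph{uniformly G\^ateaux differentiable} if, in each fixed direction, the difference quotients converge uniformly on the unit sphere. If the convergence is also uniform over unit directions, $X$ is \emph{uniformly smooth}. In 1973 Bruck proved the following.
\begin{theorem}[Bruck \cite{BruckProj}]\label{Bruck}
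If $X$ is smooth, there is at most one sunny nonexpansive retraction of $C$ onto a given subset. If $X$ is uniformly smooth, every nonexpansive retract of $C$ is a sunny nonexpansive retract of $C$.
\end{theorem}
Reich \cite{ReichProduct} extended the existence statement to reflexive spaces with a uniformly G\^ateaux differentiable norm; see also Kopeck\'a and Reich \cite{KopeckaReich}. The link with \eqref{schemes} is given by the next result.
\begin{theorem}[Reich \cite{Reich}; see also \cite{TakahashiUeda}]\label{Reich}
Let $X$ be reflexive with a uniformly G\^ateaux differentiable norm, and suppose that its nonempty bounded closed convex subsets have the fixed point property for nonexpansive mappings. Then there is a sunny nonexpansive retraction $Q$ of $C$ onto $\Fix(S)$, and $z_\lambda\to Qu$ strongly as $\lambda\to0$.
\end{theorem}
Much of the Banach space theory of Halpern's iteration rests on this theorem. Shioji and Takahashi \cite{ShiojiTakahashi} and Xu \cite{Xu} derived the convergence of $(x_n)$ from that of $(z_\lambda)$. K\"ornlein \cite{Koernlein} made Xu's reduction quantitative in terms of a modulus of uniform continuity of the duality map. Kohlenbach and Sipo\c s \cite{KohlenbachSipos} then gave a rate of metastability for $(z_\lambda)$ in spaces that are both uniformly smooth and uniformly convex. According to a recent preprint \cite{OpenAI}, all reflexive spaces have the fixed point property, so that hypothesis of Theorem \ref{Reich} is redundant.

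What remains is the uniformity in the differentiability of the norm. Smoothness alone makes $Q$ unique, and one would like to know whether it also makes $Q$ exist and \eqref{schemes} converge. To our knowledge both questions have been undecided, even in uniformly convex spaces with a Fr\'echet differentiable norm. The other known positive results assume compactness or weak continuity of a duality map, as in \cite{Browder}. We answer both questions.
\begin{enumerate}[label=(\Alph*)]
\item \emph{In every smooth reflexive Banach space, every nonexpansive retract of a closed convex set is a sunny nonexpansive retract} (Theorem \ref{existence}). No convexity of the norm or of the retract is assumed, and no fixed point property is used.
\item \emph{In smooth uniformly convex spaces, both schemes in \eqref{schemes} can diverge, even weakly, and no choice of parameters satisfying \eqref{control} prevents this} (Theorem \ref{divergence}). The spaces are arbitrarily close to Hilbert space, have Fr\'echet differentiable norms and satisfy Opial's condition.
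\end{enumerate}

In view of (B), the proof of (A) cannot go through a general convergence theorem for resolvents. We first replace the given retraction by one that respects all normal vectors of the retract (Lemma \ref{goodR}). Moving towards $u$ in small steps and retracting after each step produces paths whose velocities exist only as weak limits. A minimality argument yields a point at which an incoming chord and an outgoing weak velocity are close in norm (Lemma \ref{twosided}). This forces the resolvent of the new retraction to converge.

Some ingredients are borrowed. The compactness of the set of nonexpansive maps fixing a given set was exploited by Bruck \cite{BruckFix}. Minimizing an asymptotic radius is the device of \cite{Reich}. Lemma \ref{viability} is a viability statement in the spirit of Clarke and Ledyaev \cite{ClarkeLedyaev}, and testing weak tangents against a Fr\'echet differentiable norm is familiar from proximal analysis \cite{BorweinStrojwas}.

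The proof of (A) is nonconstructive and does not provide an iteration that computes $Q$. We also leave open what happens without smoothness or without reflexivity.

\section{Technical Lemmas}
Let $X$ be smooth. Its normalized duality map $J:X\to X^*$, determined by $\langle x,Jx\rangle=\|x\|^2=\|Jx\|^2$, is the G\^ateaux derivative of $\frac12\|\cdot\|^2$. It is odd and norm-to-weak$^*$ continuous, and by convexity
\begin{equation}\label{subdiff}
 \langle y-x,Jx\rangle\le\tfrac12\|y\|^2-\tfrac12\|x\|^2\le\langle y-x,Jy\rangle\qquad(x,y\in X).
\end{equation}
For $F\subseteq C$ and $y\in F$, define the cone of normal vectors
\[
 N_F(y):=\{v\in X:\langle v,J(b-y)\rangle\le0\text{ for all }b\in F\}.
\]

\begin{lemma}[Bruck \cite{BruckProj}]\label{VI}
Let $X$ be smooth. If $Q:C\to F$ satisfies $u-Qu\in N_F(Qu)$ for all $u\in C$, then $Q$ is a sunny nonexpansive retraction.
\end{lemma}
\begin{proof}
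Let $q,q'\in F$, $u-q\in N_F(q)$ and $u'-q'\in N_F(q')$. Testing these relations with $q'$ and $q$ and adding gives $\|q-q'\|^2\le\langle u-u',J(q-q')\rangle$, so $\|q-q'\|\le\|u-u'\|$. Hence $Q$ is nonexpansive, and $Qu$ is the only $q\in F$ with $u-q\in N_F(q)$. As $N_F(q)$ is a cone containing $0$, the map $Q$ is a sunny retraction.
\end{proof}

\begin{lemma}\label{goodR}
Let $X$ be smooth and reflexive, and let $F$ be a nonexpansive retract of $C$. There is a nonexpansive retraction $R:C\to F$ such that
\begin{equation}\label{respect}
 \|Rx-y\|\le\|x-y-v\|\qquad\text{for all }x\in C,\ y\in F,\ v\in N_F(y).
\end{equation}
\end{lemma}
\begin{proof}
Let $R_0:C\to F$ be a nonexpansive retraction, and let $\mathcal G$ be the set of nonexpansive maps $C\to C$ that fix $F$ pointwise. It is convex and closed under composition. Fix $b\in F$. Each value $Gx$ lies in the weakly compact set $\{p\in C:\|p-b\|\le\|x-b\|\}$. By Tychonoff's theorem and the weak lower semicontinuity of the norm, $\mathcal G$ is compact in the topology of pointwise weak convergence.

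Take finitely many triples $(x_i,y_i,v_i)$ as in \eqref{respect}. The lower semicontinuous function
\[
 e(G):=\max_i\bigl(\|Gx_i-y_i\|-\|x_i-y_i-v_i\|\bigr)
\]
has a minimizer $G\in\mathcal G$. Since $e(R_0G)\le e(G)$, we may assume that all $p_i:=Gx_i$ lie in $F$. Suppose that $e(G)>0$. We have $\langle v_i,J(p_i-y_i)\rangle\le0$, so for each $i$ attaining the maximum,
\begin{align*}
 \langle x_i-p_i,J(p_i-y_i)\rangle&\le\langle x_i-y_i-v_i,J(p_i-y_i)\rangle-\|p_i-y_i\|^2\\
 &\le-e(G)\|p_i-y_i\|<0.
\end{align*}
The left side is the derivative at $s=0$ of $\frac12\|(1-s)p_i+sx_i-y_i\|^2$. Therefore $e((1-s)G+sI)<e(G)$ for small $s>0$, a contradiction.

So the closed sets $\{G\in\mathcal G:\|Gx-y\|\le\|x-y-v\|\}$ have the finite intersection property. Choose $G$ in all of them and put $R:=R_0G$.
\end{proof}

The next two lemmas concern motion with bounded speed in an arbitrary reflexive space.

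\begin{definition}\label{system}
Let $E$ be a reflexive Banach space, $\emptyset\ne Z\subseteq E$ and $L>0$. A \emph{reachability system} on $Z$ with speed $L$ is a family of sets $\Gamma(z)\subseteq Z\times[0,\infty)$, $z\in Z$, each closed in $E\times\RR$, such that
\begin{enumerate}[label=(\roman*)]
\item $(z,0)\in\Gamma(z)$, and $\Gamma(z)$ contains pairs $(z',t)$ with arbitrarily small $t>0$;
\item $\|z'-z\|\le Lt$ for all $(z',t)\in\Gamma(z)$;
\item if $(z',t)\in\Gamma(z)$ and $(z'',t')\in\Gamma(z')$, then $(z'',t+t')\in\Gamma(z)$.
\end{enumerate}
The set of \emph{weak velocities} at $z$ is
\[
 W(z):=\bigcap_{h>0}\overline{\bigl\{(z'-z)/t:(z',t)\in\Gamma(z),\ 0<t<h\bigr\}}^{\,\mathrm{weak}}.
\]
\end{definition}
By reflexivity, $W(z)$ is a nonempty weakly compact subset of the closed ball of radius $L$ about $0$.

\begin{lemma}\label{viability}
Let $\Gamma$ be a reachability system, $z\in Z$, $t_*>0$, and let $K\subseteq E$ be bounded, closed and convex. Suppose that $W(z')\cap K\ne\emptyset$ for all $(z',t)\in\Gamma(z)$ with $t<t_*$. Then for every $\sigma>0$ there is $z'$ with $(z',t_*)\in\Gamma(z)$ and $\dist(z'-z,t_*K)<\sigma$.
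\end{lemma}
\begin{proof}
Every reflexive space has an equivalent norm that is Fr\'echet differentiable away from $0$ \cite{Troyanski,DGZ}. After changing $L$, we may assume that $E$ carries such a norm.

Choose $\eta>0$ with $\eta(1+t_*)<\sigma$. The set $\{(x,t)\in\Gamma(z):t\le t_*\}$ is complete for the metric $\|x-x'\|+|t-t'|$. On it, define the continuous functions
\[
 d(x,t):=\dist(x-z,tK),\qquad f(x,t):=\max\{d(x,t),\eta\}+\eta(t_*-t).
\]
Ekeland's variational principle \cite{Ekeland} gives a point $(x,t)$ of this set with $f(x,t)\le f(z,0)<\sigma$ such that
\[
 f(x',t')\ge f(x,t)-\frac{\eta}{2(L+1)}\bigl(\|x'-x\|+|t'-t|\bigr)
\]
for all its points $(x',t')$. It suffices to show that $t=t_*$.

Suppose that $t<t_*$. For $(x',h)\in\Gamma(x)$ with $0<h\le t_*-t$, properties (ii) and (iii) give $f(x',t+h)\ge f(x,t)-\eta h/2$, and hence
\begin{equation}\label{increase}
 d(x',t+h)\ge\max\{d(x,t),\eta\}+\eta h/2.
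\end{equation}
Letting $h\to0$ shows that $d(x,t)\ge\eta$. Choose $k_0\in K$ such that $a:=x-z-tk_0$ has norm $d(x,t)$. Let $g\in E^*$ be the derivative of the norm at $a$, and take $k\in W(x)\cap K$. Since $tk_0+hk\in(t+h)K$ and $\|x'-x-hk\|\le2Lh$,
\[
 d(x',t+h)\le\|a+x'-x-hk\|=d(x,t)+h\,g\Bigl(\frac{x'-x}{h}-k\Bigr)+o(h),
\]
uniformly in $x'$. As $k\in W(x)$, there are pairs $(x',h)\in\Gamma(x)$ with arbitrarily small $h>0$ and $g((x'-x)/h-k)<\eta/4$. This contradicts \eqref{increase}.
\end{proof}

\begin{lemma}\label{twosided}
Let $\Gamma$ be a reachability system. Suppose that $\ell\in E^*$ is nonnegative on $W(z_0)$ for some $z_0\in Z$. Then for every $\eps>0$ there are $z\in Z$, $(z',t)\in\Gamma(z)$ with $t>0$, and $k\in W(z')$ such that
\[
 \Bigl\|\frac{z'-z}{t}-k\Bigr\|\le\eps\qquad\text{and}\qquad\ell(k)>-\eps.
\]
\end{lemma}
\begin{proof}
Consider the closed convex subsets of the ball of radius $L$ that meet $W(z)$ for every $z\in Z$. By weak compactness, the intersection of a chain of such sets is again such a set. So Zorn's lemma gives a minimal one, $K$. It contains a point at which $\ell\ge0$.

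A weakly compact convex set is the closed convex hull of its strongly exposed points \cite{Lindenstrauss,Troyanski}. Hence $\ell>-\eps$ at some strongly exposed point of $K$. Thus there are $\varphi\in E^*$ and $\gamma>0$ such that, with $M:=\max_K\varphi$, the slice
\[
 \Sigma:=\{k\in K:\varphi(k)>M-\gamma\}
\]
has diameter at most $\eps/3$ and $\ell>-\eps$ on $\Sigma$.

Fix $\mu\in(0,1)$ with $2L\mu\le\eps/3$. The set $\{k\in K:\varphi(k)\le M-\mu\gamma\}$ is a proper closed convex subset of $K$. By minimality it misses $W(z)$ for some $z\in Z$. We claim that there is $\eta\in(0,\eps/3]$ such that
\begin{equation}\label{deep}
 (z',t)\in\Gamma(z),\quad0<t\le\eta,\quad k\in K,\quad\Bigl\|\frac{z'-z}{t}-k\Bigr\|<\eta
 \quad\Longrightarrow\quad\varphi(k)>M-\mu\gamma.
\end{equation}
Otherwise, take counterexamples along a sequence $\eta\to0$. A weak cluster point of the corresponding points $k$ lies in $W(z)\cap K$ and has $\varphi\le M-\mu\gamma$, contrary to the choice of $z$.

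Put $t_1:=(1-\mu)\eta$ and $t_2:=\mu\eta$. Lemma \ref{viability} gives $(z_1,t_1)\in\Gamma(z)$ and $k_1\in K$ with
\[
 \|z_1-z-t_1k_1\|<\eta t_1.
\]
By \eqref{deep}, $k_1\in\Sigma$. Now let $(z',s)\in\Gamma(z_1)$ with $s<t_2$. Then $(z',t_1+s)\in\Gamma(z)$ and
\[
 \Bigl\|\frac{z'-z}{t_1+s}-\frac{z_1-z}{t_1}\Bigr\|\le\frac{2Ls}{t_1+s}\le2L\mu\le\frac\eps3.
\]
So $(z'-z)/(t_1+s)$ is within $\eps$ of every point of $\Sigma$. If $W(z')$ meets $\Sigma$ for one such pair $(z',s)$, the lemma is proved.

Suppose that this never happens. Then all these sets $W(z')$ meet the closed convex set $K\setminus\Sigma$. Lemma \ref{viability} gives $(z_2,t_2)\in\Gamma(z_1)$ and $k_2\in K\setminus\Sigma$ with $\|z_2-z_1-t_2k_2\|<\eta t_2$. We have $(z_2,\eta)\in\Gamma(z)$, and $k:=(1-\mu)k_1+\mu k_2\in K$ satisfies
\[
 \Bigl\|\frac{z_2-z}{\eta}-k\Bigr\|<\eta,\qquad\varphi(k)\le M-\mu\gamma.
\]
This contradicts \eqref{deep}.
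\end{proof}

The rest of this section prepares the counterexample. Let $|\cdot|$ be the usual norm of $\ell_2$, let $e_0,e_1,\dots$ be the unit vectors, and let $B$ be the diagonal operator with $Be_j=2^{-j}e_j$. For $0<\kappa\le1$, let $X_\kappa$ be $\ell_2$ with the norm
\[
 \|x\|:=|x|+\kappa|Bx|,
\]
and let $Y_\kappa$ be $X_\kappa\times\RR$ with the norm $(\|x\|^2+r^2)^{1/2}$. The geometry of these spaces is described in the Appendix.

Our mappings depend on a sequence $\frac12=d_0=d_1\ge d_2\ge\dots>0$, to be chosen later. Put
\[
 \delta:=\kappa/8,\qquad\theta_1:=1,\qquad\theta_{k+1}:=4^{-8}d_k\theta_k\quad(k\ge1).
\]
Choose integers $1\le j_1<j_2<\dots$ with $b_k:=2^{-j_k}\le d_k$, and write $(t,y)$ for the vector $te_0+\sum_{k\ge1}y_ke_{j_k}$. For $0\le t\le1$ let
\[
 a_k(t):=d_{k-1}\cdot\operatorname{length}\bigl([0,t]\cap[\theta_{k+1},\theta_k]\bigr),\qquad a(t):=\sum_{k\ge1}a_k(t)\le t/2,
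\]
and define
\begin{equation}\label{defS}
 S(t,y):=\Bigl(t-a(t),\ \bigl((1-d_k)y_k+\delta a_k(t)\bigr)_{k\ge1}\Bigr).
\end{equation}
To extend $S$ to $X_\kappa$, first truncate the coordinate of $e_0$ to $[0,1]$ and delete all coordinates except $0,j_1,j_2,\dots$, and then apply \eqref{defS}. Finally, define a seminorm $\nu$ on $X_\kappa$ and a self-map $T$ of $Y_\kappa$ by
\[
 \nu(x):=\frac12\Bigl(\sum_{k\ge1}d_kx_{j_k}^2\Bigr)^{1/2},\qquad T(x,r):=\bigl(Sx,\ \bar r\cos\nu(x)\bigr),
\]
where $\bar r$ is $r$ truncated to $[-1,1]$. Since $a(t)>0$ for $t>0$, we have $\Fix(S)=\{0\}$ and $\Fix(T)=\{0\}\times[-1,1]$.

\begin{lemma}\label{nonexp}
For all $x,x'\in X_\kappa$,
\begin{equation}\label{gain}
 \|Sx-Sx'\|^2+\nu(x-x')^2\le\|x-x'\|^2.
\end{equation}
Both $S$ and $T$ are nonexpansive.
\end{lemma}
\begin{proof}
Truncating and deleting coordinates as above does not increase $\|x-x'\|$ and does not change $\nu(x-x')$. So let $x=(t,y)$ and $x'=(t',y')$ with $t,t'\in[0,1]$, and let $\zeta=(s,v):=x-x'\ne0$. Then $Sx-Sx'$ is a countable convex combination of the vectors
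\[
 \zeta_k:=\Bigl((1-d_{k-1})s,\ \bigl((1-d_i)v_i\bigr)_{i\ge1}\Bigr)+\delta d_{k-1}s\,e_{j_k}\qquad(k\ge1).
\]
The weight of $\zeta_k$ is the proportion of the interval between $t$ and $t'$ that lies in $[\theta_{k+1},\theta_k]$; if $t=t'$, all $\zeta_k$ coincide. By convexity it suffices to prove
\[
 \|\zeta_k\|^2\le\|\zeta\|^2-q/4,\qquad\text{where }q:=\sum_id_iv_i^2.
\]

Fix $k$ and put
\[
 c:=d_{k-1},\qquad H:=\Bigl(s^2+\sum_{i<k}b_i^2v_i^2\Bigr)^{1/2},\qquad U:=\Bigl(\sum_{i\ge k}b_i^2v_i^2\Bigr)^{1/2},
\]
so that $|B\zeta|^2=H^2+U^2$. Using $(1-d)^2\le1-d$ for $0\le d\le1$, and $d_i\ge c$ for $i<k$, we get
\begin{align*}
 |\zeta_k|^2&\le|\zeta|^2-cs^2-q+2\delta c|sv_k|+\delta^2c^2s^2\le|\zeta|^2-q+2\delta c|sv_k|,\\
 |B\zeta_k|^2&\le|B\zeta|^2-cH^2-d_kb_k^2v_k^2+2\delta cb_k^2|sv_k|+\delta^2c^2s^2\le|B\zeta|^2-\tfrac12cH^2.
\end{align*}
The last step uses $2\delta cb_k^2|sv_k|\le d_kb_k^2v_k^2+\delta^2c^2s^2b_k^2/d_k$, together with $b_k^2\le d_k$ and $2\delta^2c\le\frac12$. Taking square roots with the inequality $\sqrt{A^2+h}\le A+h/(2A)$, valid for $A>0$ and $h\ge-A^2$, gives
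\[
 \|\zeta_k\|\le\|\zeta\|-\frac{q}{2|\zeta|}+\frac{\delta c|sv_k|}{|\zeta|}-\frac{\kappa cH^2}{4|B\zeta|}.
\]
If $U\le H$, then $|B\zeta|\le2H$, and so
\[
 \frac{\kappa cH^2}{4|B\zeta|}\ge\delta cH\ge\delta c|s|\ge\frac{\delta c|sv_k|}{|\zeta|}.
\]
If $U>H$, then $|s|\le U\le\sqrt{d_kq}$, because $b_i^2\le d_kd_i$ for $i\ge k$. As $|v_k|\le\sqrt{q/d_k}$, we obtain $\delta c|sv_k|\le q/4$. In both cases $\|\zeta_k\|\le\|\zeta\|-q/(4|\zeta|)$. Hence $\|\zeta_k\|^2\le\|\zeta\|\|\zeta_k\|\le\|\zeta\|^2-q/4$, which proves \eqref{gain}.

The function $(r,\phi)\mapsto r\cos\phi$ has gradient of length at most $1$ on $[-1,1]\times\RR$. Therefore
\[
 |\bar r\cos\nu(x)-\bar r'\cos\nu(x')|^2\le|r-r'|^2+\nu(x-x')^2.
\]
Together with \eqref{gain}, this shows that $T$ is nonexpansive.
\end{proof}

The bounded closed convex set
\[
 D:=\bigl\{((t,y),r):0\le t\le1,\ y_k\ge0\text{ for all }k,\ \|(t,y)\|\le2,\ 0\le r\le1\bigr\}
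\]
contains $(e_0,1)$. It is $T$-invariant, because $S0=0$ and $\nu(x)\le1$ for $\|x\|\le2$. Consider a Halpern iteration $(x_n,r_n)$ of $T$ with anchor $(e_0,1)$ that starts in $D$. Write $x_n=(t_n,(y_{n,k})_k)$, $w_n:=1-r_n$ and $\nu_n:=\nu(x_n)$. Then
\begin{align}
 t_{n+1}&=\alpha_n+(1-\alpha_n)\bigl(t_n-a(t_n)\bigr),\label{rect}\\
 y_{n+1,k}&=(1-\alpha_n)\bigl((1-d_k)y_{n,k}+\delta a_k(t_n)\bigr),\label{recy}\\
 w_{n+1}&=(1-\alpha_n)\bigl(1-(1-w_n)\cos\nu_n\bigr).\label{recw}
\end{align}

\begin{lemma}\label{window}
Let $k\ge2$ and $d_k=1/N$ for an integer $N$. Suppose that $\alpha_n\le\frac12$ and $t_n\le\theta_k$ for $m\le n<m+2N$, and that
\begin{equation}\label{mass}
 \sum_{n=m}^{m+N-1}\alpha_n\ge1,\qquad\sum_{n=m}^{m+2N-1}\alpha_n\le4.
\end{equation}
Then $\|x_{m+N}\|\ge\beta$ and $w_{m+2N}\ge4^{-8}\beta^2$, where $\beta:=4^{-7}\delta$.
\end{lemma}
\begin{proof}
Put $\pi_n:=(1-\alpha_n)(1-d_k)$. Since $1-s\ge4^{-s}$ on $[0,\frac12]$, the product of the $\pi_n$ over any set of indices in $[m,m+2N)$ is at least $4^{-6}$.

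For $t\le\theta_k$ we have $a_i(t)=0$ for $i<k$, so $a(t)-a_k(t)\le\theta_{k+1}$. By \eqref{rect} and \eqref{recy}, the nonnegative numbers $h_n:=t_n+y_{n,k}/\delta$ therefore satisfy
\[
 h_{n+1}\ge\pi_nh_n+\alpha_n-\theta_{k+1}\qquad(m\le n<m+2N).
\]
Let $m+N\le n<m+2N$. Iterating this inequality gives $h_n\ge4^{-6}-2N\theta_{k+1}\ge3\cdot4^{-7}$. As $t_n\le\theta_k\le4^{-7}$, it follows that $y_{n,k}\ge\beta$. This proves the first claim.

For the same $n$ we get $1-\cos\nu_n\ge\nu_n^2/4\ge\rho:=\beta^2/(16N)$. Since $\rho\le d_k$, equation \eqref{recw} yields
\[
 w_{n+1}\ge(1-\alpha_n)\bigl(\rho+(1-\rho)w_n\bigr)\ge\pi_n(\rho+w_n).
\]
Hence $w_{m+2N}\ge4^{-6}N\rho=4^{-8}\beta^2$.
\end{proof}

\section{Main Theorems}

\begin{theorem}\label{existence}
Let $X$ be a smooth reflexive Banach space and $C\subseteq X$ be nonempty, closed and convex. Then every nonexpansive retract $F$ of $C$ is the range of a unique sunny nonexpansive retraction $Q:C\to F$.
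\end{theorem}
\begin{proof}
Uniqueness is part of Theorem \ref{Bruck}. Fix $u\in C$. By Lemma \ref{VI}, it suffices to find $q\in F$ with $u-q\in N_F(q)$.

Let $R$ be the retraction of Lemma \ref{goodR}. For $0<s<1$, the map
\[
 \Phi_s(y):=R\bigl(y+s(u-y)\bigr)
\]
is a $(1-s)$-Lipschitz self-map of the closed set $F$. Let $p_s\in F$ be its fixed point. For $y\in F$ we have $\|p_s-y\|\le(1-s)\|p_s-y\|+s\|u-y\|$, so $(p_s)$ is bounded. The function
\[
 \tau(x):=\limsup_{s\to0}\|p_s-x\|\qquad(x\in X)
\]
is convex, $1$-Lipschitz and coercive, so it attains its minimum over $C$ at some point $q$. Since $\tau(Rq)\le\tau(q)$, we may take $q\in F$. We shall show that $\tau(q)=0$.

\smallskip
\emph{Step 1: if $y\in F$ and $u-y-\xi\in N_F(y)$, then}
\begin{equation}\label{backward}
 (1+t)\tau(y)\le\tau(y-t\xi)\qquad\text{for all }t>0.
\end{equation}
Apply \eqref{respect} with $x=p_s+s(u-p_s)$ and $v=s(u-y-\xi)$. This gives
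\[
 \|p_s-y\|\le\|(1-s)(p_s-y)+s\xi\|.
\]
So the convex function $\psi(\lambda):=\|(1-\lambda)(p_s-y)+\lambda\xi\|$ satisfies $\psi(s)\ge\psi(0)$, and hence $\psi(\lambda)\ge\psi(0)$ for all $\lambda\ge s$. Taking $\lambda=t/(1+t)$, we get $(1+t)\|p_s-y\|\le\|p_s-y+t\xi\|$ for all small $s$. Now let $s\to0$.

\smallskip
\emph{Step 2: a reachability system.}
The closed set $F_0:=\{y\in F:\|y-q\|\le\|u-q\|\}$ is invariant under every $\Phi_s$. With $L:=2\|u-q\|+1$,
\begin{equation}\label{speed}
 \|\Phi_s(y)-y\|\le s\|u-y\|\le Ls\qquad(y\in F_0).
\end{equation}
Let $E:=X\times\RR$ with the maximum norm, write $\hat y:=(y,\tau(y))$, and put $Z:=\{\hat y:y\in F_0\}$. This set is closed in $E$. Let $\Gamma(\hat y)$ be the closure of the set of pairs $(\hat y',t)$ with
\begin{equation}\label{path}
 y'=\Phi_{s_m}\cdots\Phi_{s_1}(y),\qquad t=s_1+\dots+s_m,\qquad m\ge0.
\end{equation}
Property (i) of Definition \ref{system} is clear. Property (ii) follows from \eqref{speed}, since $\tau$ is $1$-Lipschitz. Property (iii) survives the passage to the closure because all compositions in \eqref{path} are nonexpansive.

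\smallskip
\emph{Step 3: if $y\in F_0$ and $(\xi,r)\in W(\hat y)$, then $u-y-\xi\in N_F(y)$.}
Fix $b\in F$. For $h>0$ put
\[
 \omega(h):=\sup\bigl\{\langle u-x,J(x+s(u-x)-b)\rangle:\|x-y\|\le Lh,\ 0\le s\le h\bigr\}.
\]
As $J$ is norm-to-weak$^*$ continuous and bounded on bounded sets, $\omega(h)\to\langle u-y,J(y-b)\rangle$ as $h\to0$. For $x\in F$, the nonexpansiveness of $R$ and \eqref{subdiff} give
\[
 \tfrac12\|\Phi_s(x)-b\|^2-\tfrac12\|x-b\|^2\le s\langle u-x,J(x+s(u-x)-b)\rangle.
\]
Sum this along a composition \eqref{path} with $t<h$. All intermediate points are within $Lh$ of $y$, so, using \eqref{subdiff} again,
\[
 \langle y'-y,J(y-b)\rangle\le\tfrac12\|y'-b\|^2-\tfrac12\|y-b\|^2\le t\,\omega(h).
\]
This extends to all $(\hat y',t)\in\Gamma(\hat y)$ with $t<h$. Hence $\langle\xi,J(y-b)\rangle\le\omega(h)$. Letting $h\to0$, we obtain $\langle u-y-\xi,J(b-y)\rangle\le0$, as required.

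\smallskip
\emph{Step 4: conclusion.}
Since $q$ minimizes $\tau$ on $F_0$, the functional $\ell(\xi,r):=r$ is nonnegative on $W(\hat q)$. Let $\eps>0$. Lemma \ref{twosided} provides $y,y'\in F_0$, $t>0$ and $(\xi,r)\in W(\hat y')$ such that
\[
 \|y'-y-t\xi\|\le\eps t,\qquad\tau(y')-\tau(y)\ge t(r-\eps)\ge-2\eps t.
\]
By Step 3, inequality \eqref{backward} applies at $y'$. Therefore
\[
 (1+t)\tau(y')\le\tau(y'-t\xi)\le\tau(y)+\eps t\le\tau(y')+3\eps t,
\]
and so $\tau(q)\le\tau(y')\le3\eps$. As $\eps$ was arbitrary, $\tau(q)=0$, that is, $p_s\to q$ in norm.

Finally, let $b\in F$. Since $\|p_s-b\|\le\|p_s+s(u-p_s)-b\|$, inequality \eqref{subdiff} gives
\[
 \langle u-p_s,J(p_s+s(u-p_s)-b)\rangle\ge0.
\]
In the limit, $\langle u-q,J(q-b)\rangle\ge0$. Thus $u-q\in N_F(q)$.
\end{proof}

\begin{corollary}\label{fix}
Let $X$ be smooth and reflexive, $C\subseteq X$ be closed and convex, and $S:C\to C$ be nonexpansive with $\Fix(S)\ne\emptyset$. Suppose that $S$ has a fixed point in each nonempty bounded closed convex $S$-invariant subset of $C$. Then $\Fix(S)$ is a sunny nonexpansive retract of $C$. The hypothesis on invariant subsets always holds if $X$ is strictly convex.
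\end{corollary}
\begin{proof}
Bruck \cite{BruckFix} proved that, under this hypothesis, $\Fix(S)$ is a nonexpansive retract of $C$ in any reflexive space. So Theorem \ref{existence} applies. If $X$ is strictly convex, a nonempty closed convex invariant set has a unique point nearest to a given fixed point, and $S$ must fix this point.
\end{proof}

\begin{remark}
The preprint \cite{OpenAI} states that every nonexpansive self-map of a nonempty bounded closed convex subset of a reflexive space has a fixed point. Given that result, Corollary \ref{fix} applies to every nonexpansive mapping with a fixed point, in every smooth reflexive space. None of our proofs depends on \cite{OpenAI}.
\end{remark}

Although the sunny retraction exists, the schemes \eqref{schemes} need not find it. By Proposition \ref{geometry}, the spaces $X_\kappa$ and $Y_\kappa$ are uniformly convex, have Fr\'echet differentiable norms and satisfy Opial's condition.

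\begin{theorem}\label{divergence}
Let $0<\kappa\le1$, and let $(\alpha_n)\subset[0,1]$ be any sequence satisfying \eqref{control}.
\begin{enumerate}[label=(\roman*)]
\item There is a nonexpansive $S:X_\kappa\to X_\kappa$ with exactly one fixed point such that, for the anchor $e_0$, the resolvent has no strong limit as $\lambda\to0$, and the Halpern iteration has no strong limit for any starting point.
\item There is a nonexpansive $T:Y_\kappa\to Y_\kappa$ whose fixed point set is a segment such that, for the anchor $(e_0,1)$, the resolvent has no weak limit as $\lambda\to0$, and the Halpern iteration has no weak limit for any starting point.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the mappings of Lemma \ref{nonexp} for a suitable sequence $(d_k)$.

First note that \eqref{mass} holds for pairs $(m,N)$ with both entries arbitrarily large. Indeed, cut the nonnegative integers into consecutive intervals on each of which the $\alpha_n$ sum to a number in $[1,2]$. The lengths of these intervals tend to infinity. So infinitely many of them are followed by an interval that is at least as long, and each of these can serve as $[m,m+N)$.

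\smallskip
\emph{Choice of $d_k$.}
Let $k\ge2$ and suppose that $d_0,\dots,d_{k-1}$ have been chosen. They determine $\theta_k$ and $c:=d_{k-1}$. Define
\[
 \sigma_0:=1,\qquad\sigma_{n+1}:=\alpha_n+(1-c)\sigma_n.
\]
Since $\alpha_n\to0$, we have $\sigma_n\to0$. Choose $l_k\ge k$ such that $\sigma_n\le\theta_k/2$ and $\alpha_n\le\frac12$ for all $n\ge l_k$. Next define
\[
 \chi_{l_k}:=1,\qquad\chi_{n+1}:=(1-\alpha_n)\chi_n+(1-c)^{n-l_k}\quad(n\ge l_k).
\]
The last terms are summable and $\sum\alpha_n=\infty$, so $\chi_n\to0$. Choose $n_k\ge l_k$ with $\chi_{n_k}\le1/k$. Finally, choose $(m_k,N_k)$ satisfying \eqref{mass} and
\[
 m_k\ge l_k,\qquad N_k\ge kn_k,\qquad N_k^{-1/2}\le c\theta_k/2,
\]
and put $d_k:=1/N_k$. Then $d_k\le d_{k-1}$. This recursion defines $(d_k)$, and with it $S$ and $T$.

\smallskip
\emph{The Halpern iteration.}
Two iterations with the same anchor approach each other in norm, since $\prod_{i\le n}(1-\alpha_i)\to0$. So it suffices to consider the iteration $(x_n,r_n)$ of $T$ that starts at $(e_0,1)$. Its first component is the iteration of $S$ that starts at $e_0$.

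Fix $k\ge2$ and let $c$, $\sigma_n$, $\chi_n$ be as above. The function $a$ has slope at least $c$ on $[\theta_{k+1},1]$, so $a(t)\ge c(t-\theta_{k+1})$ on $[0,1]$. By \eqref{rect},
\begin{equation}\label{tbound}
 t_{n+1}\le\alpha_n+(1-c)t_n+c\theta_{k+1}.
\end{equation}
Hence $t_n\le\sigma_n+\theta_{k+1}\le\theta_k$ for $n\ge l_k$. Lemma \ref{window} gives
\begin{equation}\label{far}
 \|x_{m_k+N_k}\|\ge\beta,\qquad w_{m_k+2N_k}\ge4^{-8}\beta^2.
\end{equation}
On the other hand, $a_i(t_n)=0$ for $i<k$ and $n\ge l_k$. So \eqref{recy} gives $0\le y_{n,i}\le(1-c)^{n-l_k}y_{l_k,i}$ for these $i$ and $n$. As $|x_n|\le2$ for all $n$, we obtain
\[
 \nu_n^2\le(1-c)^{n-l_k}+d_k\qquad(n\ge l_k).
\]
Equation \eqref{recw} implies
\begin{equation}\label{wbound}
 w_{n+1}\le(1-\alpha_n)w_n+\nu_n^2.
\end{equation}
By induction, $w_n\le\chi_n+nd_k$ for $n\ge l_k$, and so $0\le w_{n_k}\le2/k$.

Together with \eqref{far}, this shows that $(r_n)$ diverges. Hence $(x_n,r_n)$ has no weak limit. A strong limit of $(x_n)$ would be a fixed point of $S$, because $\alpha_n\to0$. It would thus be $0$, which \eqref{far} excludes.

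\smallskip
\emph{The resolvent.}
Write the resolvent of $T$ as $z_\lambda=((t,y),1-w)$. It lies in $D$, and $(t,y)$ is the resolvent of $S$. The constant sequence with value $z_\lambda$ is a Halpern iteration with constant parameter $\lambda$, so \eqref{rect}--\eqref{recw}, \eqref{tbound} and \eqref{wbound} apply to it. For $\lambda\le\sqrt{d_k}$, inequality \eqref{tbound} gives $t\le\lambda/c+\theta_{k+1}\le\theta_k$.

For $\lambda=d_k$, Lemma \ref{window} yields $\|(t,y)\|\ge\beta$ and $w\ge4^{-8}\beta^2$. For $\lambda=\sqrt{d_k}$, equation \eqref{recy} gives $y_i=0$ for $i<k$. Then $\nu(t,y)^2\le d_k$, and \eqref{wbound} gives $w\le\sqrt{d_k}$. Since $d_k\to0$, both assertions about the resolvent follow as before.
\end{proof}

\begin{remark}
Reich \cite{ReichProblems} asked whether a Banach space always admits a sequence $(\alpha_n)$ for which Halpern's iteration converges to a fixed point for all nonexpansive self-maps of weakly compact convex sets with the fixed point property. Shioji and Takahashi \cite{ShiojiTakahashi} gave a positive answer for uniformly G\^ateaux differentiable norms. The answer is negative even for the ball of radius $2$ in the smooth and uniformly convex space $X_\kappa$, with $x_0=u=e_0$. Sequences satisfying \eqref{control} are excluded by Theorem \ref{divergence}. If $\alpha_n\not\to0$, use the zero map. If $\sum\alpha_n<\infty$, use the right shift $V$, whose only fixed point is $0$. For a suitable $m$ and all $n\ge m$ one then has $x_n\ge\frac12V^{n-m}x_m\ge0$ coordinatewise, with $x_m\ne0$.
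\end{remark}

Theorem \ref{divergence} also marks a limit of the quantitative theory. The duality map of $X_\kappa$ is norm-to-norm continuous, yet the sequences above are not Cauchy and so have no rate of metastability. Hence the uniform continuity of the duality map, which enters the bounds of \cite{Koernlein,KohlenbachSipos}, cannot be weakened to continuity.

\section{Appendix}
We verify the geometric properties of the spaces used in Theorem \ref{divergence}. Opial's condition means that $\liminf\|x_n\|<\liminf\|x_n-x\|$ whenever $(x_n)$ is weakly null and $x\ne0$.

\begin{proposition}\label{geometry}
The spaces $X_\kappa$ and $Y_\kappa$ are $(1+\kappa)$-isomorphic to $\ell_2$, are uniformly convex and satisfy Opial's condition. Away from $0$, the norm of $X_\kappa$ is real-analytic and the norm of $Y_\kappa$ is Fr\'echet differentiable.
\end{proposition}
\begin{proof}
The first claim follows from $|x|\le\|x\|\le(1+\kappa)|x|$. Since $B$ is injective, $|x|^2$ and $|Bx|^2$ are continuous quadratic forms that are positive away from $0$. Their square roots are therefore real-analytic there. The function $\|x\|^2$ is also Fr\'echet differentiable at $0$, which gives the claim about the norm of $Y_\kappa$.

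Let $\|x_n\|=\|x_n'\|=1$ and $\|x_n+x_n'\|\to2$. The triangle inequality for $|B\cdot|$ implies that $|x_n|+|x_n'|-|x_n+x_n'|\to0$. We have $\frac12\le|x_n|,|x_n'|\le1$ and
\[
 (|x_n|+|x_n'|)^2-|x_n+x_n'|^2=|x_n||x_n'|\,\Bigl|\frac{x_n}{|x_n|}-\frac{x_n'}{|x_n'|}\Bigr|^2,
\]
so $x_n/|x_n|-x_n'/|x_n'|\to0$. The map $x\mapsto x/\|x\|$ is Lipschitz on the unit sphere of $\ell_2$, and hence $x_n-x_n'\to0$. Thus $X_\kappa$ is uniformly convex, and so is its $\ell_2$-sum with $\RR$.

Let $(x_n)$ be weakly null and put $A:=\liminf|x_n|$. As $B$ is compact, $Bx_n\to0$. So for $x\ne0$,
\[
 \liminf\|x_n-x\|=\sqrt{A^2+|x|^2}+\kappa|Bx|>A=\liminf\|x_n\|.
\]
Opial's condition for $Y_\kappa$ follows, because the real components of a weakly null sequence tend to $0$.
\end{proof}

These norms are not uniformly G\^ateaux differentiable, in agreement with Theorem \ref{Reich}. Indeed, $\|e_j+se_0\|\to\sqrt{1+s^2}+\kappa|s|$ as $j\to\infty$, and this limit has a corner at $s=0$.

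\end{document}
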